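\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\Tmax}{T^*}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal P}
\newcommand{\norm}[1]{\|#1\|_\infty}

\title{\bf Under strong gradient absorption,\\ only spatial recurrence causes blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study nonnegative solutions of $u_t-\Delta u=u^p-\mu|\nabla u|^q$ with $q\ge p>1$ and $\mu>0$, in $\RN$ or in a uniformly smooth domain with Dirichlet conditions. Souplet and Torebek recently proved that data vanishing at infinity give global solutions. We replace their hypothesis by a necessary and sufficient one: the solution is global if and only if no neighborhood of finite width of a set $\{u_0>s\}$, $s>0$, contains arbitrarily large balls of the domain. We also show that the life span depends only on the recurrent limits of the translates of $u_0$.

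In $\RN$ we prove an explicit universal gradient estimate whose leading term is optimal, and we determine the grow-up rate of the unbounded solutions for exponentially decaying data and for all power tails. For instance, if $q=p$ and $u_0$ has compact support, then either $u$ is bounded or $\norm{u(t)}\sim Ct^{1-N}\exp(\mu^{-2/p}t)$.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Let $\Omega$ be $\RN$ or a uniformly smooth domain of $\RN$, $N\ge1$. This paper deals with the problem
\begin{equation}\label{P0}
\begin{cases}
 u_t-\Delta u=u^p-\mu|\nabla u|^q,& t>0,\ x\in\Omega,\\
 u=0,& t>0,\ x\in\partial\Omega,\\
 u(0,x)=u_0(x),&x\in\Omega,
\end{cases}
\end{equation}
introduced by Chipot and Weissler \cite{CW}. Our standing assumptions are
\begin{equation}\label{hyp}
q\ge p>1,\qquad \mu>0,\qquad
u_0\in X_+:=\{f\in BC^1(\overline\Omega);\ f\ge0,\ f_{|\partial\Omega}=0\}.
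\end{equation}
We write $u$ for the maximal classical solution and $\Tmax$ for its life span. The inradius of a set $G$, that is, the supremum of the radii of the balls contained in $G$, is denoted by $\rho(G)$. The solution of $\zeta'=\zeta^p$, $\zeta(0)=s$, has life span
\[
T_s:=\frac{s^{1-p}}{p-1}\quad(s>0),\qquad T_0:=\infty .
\]

Under \eqref{hyp}, solutions are global and bounded when $\Omega$ is bounded \cite{Fila}, and more generally when $\rho(\Omega)<\infty$, whereas unbounded solutions exist when $\rho(\Omega)=\infty$; see \cite{SW,S99} and \cite[Section~36]{QS}. Settling a problem from \cite{S01,QS}, Souplet and Torebek \cite{ST} showed that $\Tmax=\infty$ in every domain if $u_0(x)\to0$ as $|x|\to\infty$. For $\Omega=\RN$ they also proved that $T_{\norm{u_0}}\le\Tmax\le T_\ell$ if $\ell:=\liminf_{|x|\to\infty}u_0>0$. These results do not cover the data with $\liminf u_0=0<\limsup u_0$ at infinity, which leads to the question:
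\begin{equation}\label{Q1}
\hbox{For exactly which $\Omega$ and $u_0\in X_+$ is the solution of \eqref{P0} global?}
\end{equation}
Moreover, by \cite{ST}, a decaying solution can become unbounded only in infinite time. So one would like to know:
\begin{equation}\label{Q2}
\hbox{How fast do the global unbounded solutions grow?}
\end{equation}
This second question goes back to \cite{SW,S01}. To our knowledge, only a linear lower bound and an exponential upper bound were available, for particular solutions. We answer \eqref{Q1} completely, and we answer \eqref{Q2} in $\RN$ for exponentially decaying data and for all power tails.

\subsection{Main results}

We extend $u_0$ by $0$ outside $\Omega$, and thicken its superlevel sets by putting
\[
\Omega_{s,R}:=\{x\in\Omega;\ u_0(y)>s\ \hbox{for some } y\in B(x,R)\},\qquad s,R>0 .
\]

\begin{theorem}[Characterization of global existence]\label{thm:crit}
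Assume \eqref{hyp}. Then $\Tmax=\infty$ if and only if
\begin{equation}\label{crit}
\rho(\Omega_{s,R})<\infty\qquad\hbox{for all } s,R>0 .
\end{equation}
\end{theorem}

Our second result describes $\Tmax$ itself. With $\sup\emptyset=0$, let
\[
\ell^-:=\sup\{s>0;\ \rho(\{u_0>s\})=\infty\},\qquad
\ell^+:=\sup\{s>0;\ \rho(\Omega_{s,R})=\infty\ \hbox{for some }R\}.
\]
Let $d(x):={\rm dist}(x,\RN\setminus\Omega)$, with $d\equiv\infty$ if $\Omega=\RN$. Denote by $\mathcal H$ the set of all locally uniform limits of sequences $u_0(x_n+\cdot)$ with $d(x_n)\to\infty$. This set, possibly empty, is compact for locally uniform convergence and is invariant under translations. Let $\mathcal R$ be the union of its minimal nonempty closed invariant subsets. We call the elements of $\mathcal R$ the \emph{recurrent limits} of $u_0$.

Let $\mathcal S_T$ be the set of nonnegative $v\in C([0,T]\times\RN)\cap C^{2,1}((0,T]\times\RN)$ which solve the differential equation in \eqref{P0} and are such that $v$ and $\nabla v$ are bounded. For $v_0\in\mathcal H$, the life span $\Tmax(v_0)$ is the supremum of the $T$ for which some $v\in\mathcal S_T$ satisfies $v(0)=v_0$.

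\begin{theorem}[Life span]\label{thm:life}
Assume \eqref{hyp}. Then:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $T_{\ell^+}\le\Tmax\le T_{\ell^-}$. In particular, if $\Omega=\RN$ and $\lim_{|x|\to\infty}u_0(x)=\ell$, then $\Tmax=T_\ell$.
\item $\Tmax=\inf\{\Tmax(v_0);\ v_0\in\mathcal R\}$, with $\inf\emptyset=\infty$.
\end{enumerate}
\end{theorem}

The remaining results concern the Cauchy problem.

\begin{theorem}[Explicit universal gradient estimate]\label{thm:grad}
Assume \eqref{hyp} and $\Omega=\RN$. Then
\begin{equation}\label{grad}
\mu^{1/q}|\nabla u|\le u^{p/q}+\Bigl(\frac{u}{(q-1)t}\Bigr)^{1/q},\qquad 0<t<\Tmax,\ x\in\RN .
\end{equation}
\end{theorem}

To state the grow-up rates, set
\[
k:=\mu^{-1/q},\qquad
H(s):=\frac1k\int_1^s r^{-p/q}\,dr=
\begin{cases}
\dfrac{q}{k(q-p)}\bigl(s^{(q-p)/q}-1\bigr),&q>p,\\[2mm]
k^{-1}\log s,&q=p.
\end{cases}
\]
We show in Lemma~\ref{lem:wave} that there is exactly one speed $c=c^*(p,q,\mu)>0$ for which the traveling wave problem
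\begin{equation}\label{TW}
\begin{gathered}
\phi''+c\phi'+\phi^p-\mu|\phi'|^q=0,\qquad \phi>0,\quad \phi'<0,\quad 0\le\phi''\le c|\phi'|\quad\hbox{in }\R,\\
\phi(0)=1,\qquad \lim_{z\to+\infty}\phi'(z)/\phi(z)=-c
\end{gathered}
\end{equation}
has a solution. If $q=p$, then $c^*=k$ and $\phi(z)=e^{-kz}$. Put
\[
\xi(t):=c^*t-\frac{N-1}{c^*}\log t .
\]

\begin{theorem}[Grow-up rate]\label{thm:rate}
Assume \eqref{hyp} and $\Omega=\RN$, and let $u$ be global and unbounded.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item There is $C>0$ such that, for all large $t$ and all $x\in\RN$,
\begin{equation}\label{lower}
u(t,x)\ge\phi\bigl(|x|-\xi(t)+C\bigr)-Ct^{-3/2}.
\end{equation}
In particular, $H(\norm{u(t)})\ge\xi(t)-O(1)$.
\item Assume in addition that $u_0(x)=O(e^{-\lambda|x|})$ for some $\lambda>0$. Then also
\begin{equation}\label{upper}
u(t,x)\le\phi\bigl(|x|-\xi(t)-C\bigr)+Ct^{-3/2},
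\end{equation}
and, as $t\to\infty$,
\begin{align}
\norm{u(t)}&=\Bigl(\frac{q-p}{q}\,k\,\xi(t)+O(1)\Bigr)^{q/(q-p)} &&\hbox{if } q>p,\label{rate1}\\
\norm{u(t)}&\sim C_0\,t^{1-N}\exp\bigl(\mu^{-2/p}t\bigr) &&\hbox{if } q=p,\label{rate2}
\end{align}
where the constant $C_0>0$ depends on the solution.
\end{enumerate}
\end{theorem}

\begin{theorem}[Power tails]\label{thm:tails}
Assume \eqref{hyp} and $\Omega=\RN$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $u_0(x)=o(|x|^{-1/(p-1)})$ as $|x|\to\infty$ and $u$ is unbounded, then $H(\norm{u(t)})\sim c^*t$.
\item If $u_0(x)\sim A|x|^{-\alpha}$ as $|x|\to\infty$, with $A>0$ and $0<\alpha\le1/(p-1)$, then $u$ is unbounded and
\[
H(\norm{u(t)})\sim\max\Bigl\{c^*t,\ (t/T_A)^{1/(\alpha(p-1))}\Bigr\},\qquad t\to\infty .
\]
\end{enumerate}
\end{theorem}

\subsection{Remarks and discussion}

\begin{remark}[Meaning of the criterion]\leavevmode
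\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item In $\RN$, condition \eqref{crit} says that, for all $s$ and $R$, every point lies within a bounded distance of a ball of radius $R$ on which $u_0\le s$. The condition does not involve $p,q,\mu$ or the amplitude of $u_0$. It holds if $u_0$ vanishes at infinity, or if $\rho(\Omega)<\infty$, so Theorem~\ref{thm:crit} contains \cite[Theorem~1.1]{ST}. The identity $\Tmax=T_\ell$ in Theorem~\ref{thm:life}(i) was obtained in \cite[Theorem~1.3]{ST} under the extra hypothesis $u_0\le\ell$.
\item By Birkhoff's theorem (see \cite[Chapter~1]{Fur}), $v_0\in\mathcal H$ belongs to $\mathcal R$ if and only if, for all $\eps,R>0$, the set of $y$ such that $|v_0(y+\cdot)-v_0|<\eps$ on $B(0,R)$ is relatively dense. A nonzero recurrent limit therefore violates \eqref{crit}. Together with Theorems~\ref{thm:crit} and~\ref{thm:life}(ii), this shows that blow-up occurs exactly when $u_0$ has a nonzero recurrent limit.
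\item For $\mu=0$ and $\Omega=\RN$, blow-up occurs as soon as some set $\{u_0\ge s\}$, $s>0$, has positive upper density \cite{WY}. Here density does not decide. Let $0\le\chi\in C_c^1(\R)$, $\chi\not\equiv0$, and $u_0(x)=\sum_{n\in S}\chi(x_1-n)$. If $S=j\mathbb Z$, then $u$ blows up, however large $j$ and however small $\chi$. If $S$ is the set of squarefree integers, which has density $6/\pi^2$, then $u$ is global, however large $\chi$. Indeed, by the Chinese remainder theorem, runs of any given length of non-squarefree integers occur periodically.
\end{enumerate}
\end{remark}

\begin{remark}[Sharpness of the gradient estimate]\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item The first universal gradient estimate for this Cauchy problem is \cite[Theorem~1.2]{ST}. It reads $|\nabla u|\le C_\eps(t)(u^{1-\eps}+u)$ for $0<\eps<1/2$. Where $u$ is large, \eqref{grad} replaces the power $1$ by $p/q$ and makes the constant explicit. Where $u$ is small, the estimate of \cite{ST} remains the better one. The last term in \eqref{grad} is the bound of Benachour and Lauren\c cot \cite{BL} for the equation without source.
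\item Neither the exponent nor the coefficient of $u^{p/q}$ can be lowered. Suppose that a solution as in Theorem~\ref{thm:rate}(ii) satisfied $\mu^{1/q}|\nabla u|\le\theta u^{p/q}$, that is $|\nabla H(u)|\le\theta$, for large $t$ and $u$, with $\theta<1$. Then \eqref{upper} would give $H(\norm{u(t)})\le\theta\xi(t)+O(1)$, contrary to Theorem~\ref{thm:rate}(i).
\end{enumerate}
\end{remark}

\begin{remark}[Scope of the rates]
Unbounded solutions with compactly supported data exist by \cite{SW}. We do not classify the fast decaying data for which $u$ is unbounded, and we do not treat grow-up rates in domains other than $\RN$. The critical decay $|x|^{-1/(p-1)}$ in Theorem~\ref{thm:tails} is the one found by Alfaro \cite{Alf} for the acceleration of bounded fronts in degenerate monostable equations.
\end{remark}

\subsection{Strategy}

Theorems~\ref{thm:crit} and~\ref{thm:life} do not use \eqref{grad}. Their key point is that any bounded solution becomes a supersolution when a suitable exponential is added to it. Where the exponential is small, its growth in time absorbs the error, and where it is large, the gradient term does. So if $u_0$ lies below a reference datum on one large ball, then $u$ is bounded in terms of the distance to that ball, for as long as the reference solution lives. Exponential barriers for \eqref{P0} go back to \cite{Fila,SW}; see also \cite[Remark~1.7]{ST}. Blow-up is obtained by taking limits of translates.

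For Theorem~\ref{thm:grad} we use Bernstein's method to compare $|\nabla u|$ with an explicit concave function of $u$. As in \cite{ST}, we first lift the datum by a positive constant.

For the grow-up rates, we show that $u$ is an expanding front whose profile is the unbounded wave $\phi$. The height of $u$ is then dictated by the position of the front. Our radial barriers adapt the method of Fife and McLeod \cite{FM}, in the forms developed for pushed fronts by Rothe \cite{Rot} and for curved fronts by Uchiyama \cite{Uch}, who obtained the same logarithmic delay for bounded fronts. The new difficulty is that the curvature error is unbounded behind the front. We absorb it with the gradient term.

\subsection{Organization}

We prove Theorem~\ref{thm:grad} in Section~\ref{sec:grad}, Theorems~\ref{thm:crit} and~\ref{thm:life} in Section~\ref{sec:global}, and Theorems~\ref{thm:rate} and~\ref{thm:tails} in Section~\ref{sec:rate}. Appendix~\ref{sec:aux} states the local theory and proves the comparison principle that we use. Throughout,
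\[
\PP[v]:=v_t-\Delta v-v_+^p+\mu|\nabla v|^q,\qquad \langle x\rangle:=(1+|x|^2)^{1/2},\qquad s_\pm:=\max(\pm s,0).
\]

\section{The universal gradient estimate}\label{sec:grad}

\subsection{An algebraic inequality}

For $t,s>0$, set
\[
b(t):=\bigl((q-1)t\bigr)^{-1/q},\qquad W(t,s):=k\bigl(s^{p/q}+b(t)s^{1/q}\bigr).
\]
Then $W_s>0$, and $W_{ss}\le0$ because $q\ge p$.

\begin{lemma}\label{lem:alg}
We have $W_t+\bigl(s^p+\mu(q-1)W^q\bigr)W_s-ps^{p-1}W\ge0$.
\end{lemma}

\begin{proof}
Put $A=s^{p/q}$ and $B=b(t)s^{1/q}$. Then
\[
\mu W^q=(A+B)^q,\qquad qsW_s=k(pA+B),\qquad qsW_t=-k(q-1)B^{q+1}.
\]
After multiplication by $qs/k$, the expression in the lemma becomes
\[
I=(pA+B)\bigl(A^q+(q-1)(A+B)^q\bigr)-(q-1)B^{q+1}-pqA^q(A+B).
\]
Since $(A+B)^q\ge A^q+qA^{q-1}B$ and $(A+B)^q\ge A^q+B^q$, we have
\[
(pA+B)(A+B)^q\ge pA^{q+1}+(pq+1)A^qB+B^{q+1}.
\]
When this is inserted in $I$, the terms in $A^{q+1}$ and $B^{q+1}$ cancel. We are left with
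\[
I\ge q(pq-2p+1)A^qB\ge q(p-1)^2A^qB\ge0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:grad}}

Fix $T\in(0,\Tmax)$. By Proposition~\ref{prop:local}(iii), it suffices to treat the case $u_0\ge\eta>0$. Then $u\ge\eta$ by comparison. Let $g=|\nabla u|$ and $h=W(t,u)$. On the set $\{g>0\}$, consider the operator
\[
\mathcal L:=\partial_t-\Delta+\mu q\,g^{q-2}\nabla u\cdot\nabla,
\]
whose drift is bounded for $t\le T$. Differentiating the equation, we find
\[
\mathcal Lg=pu^{p-1}g-\frac{|D^2u|^2-|\nabla g|^2}{g}\le pu^{p-1}g,
\qquad
\mathcal Lh=W_t+\bigl(u^p+\mu(q-1)g^q\bigr)W_s-W_{ss}\,g^2 .
\]
Where $g>h$, Lemma~\ref{lem:alg} gives $\mathcal Lh\ge pu^{p-1}h$, hence $\mathcal L(g-h)\le pu^{p-1}(g-h)$. For every small $t_0>0$ we have $h(t_0,\cdot)\ge kb(t_0)\eta^{1/q}\ge g(t_0,\cdot)$, because $g$ is bounded. Lemma~\ref{lem:MP} yields $g\le h$ on $[t_0,T]\times\RN$, which is \eqref{grad}. \qed

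\section{Global existence and life span}\label{sec:global}

\subsection{Two barriers}

Fix $\beta>2$ such that $\mu\bigl((\beta/2-1)^q-1\bigr)\ge2^p$.

\begin{lemma}[Localization]\label{lem:loc}
Let $v\in\mathcal S_T$, and let $K\ge1$ be a bound for $v$ and $|\nabla v|$. Set
\[
\Lambda=\beta^2+N\beta+p(2K)^{p-1}+\mu q\beta K^{q-1},\quad
\delta=e^{-\beta-\Lambda T},\quad
R=2+\frac{\Lambda T+\log(1+\norm{u_0})}{\beta}.
\]
If $a\in\RN$ and $u_0(a+\cdot)\le v(0,\cdot)+\delta$ on $B(0,R)$, then
\[
u(t,x)\le K+e^{\beta|x-a|}\qquad\hbox{for } x\in\Omega,\ t\in[0,T]\cap[0,\Tmax).
\]
\end{lemma}

\begin{proof}
We may assume $a=0$. Let
\[
w(t,x):=\exp\bigl(\beta(\langle x\rangle-2)-\Lambda(T-t)\bigr)\le e^{\beta|x|},\qquad 0\le t\le T.
\]
Then $|\nabla w|\le\beta w$ and $\Delta w\le(\beta^2+N\beta)w$. Hence
\[
\PP[v+w]\ge(\Lambda-\beta^2-N\beta)w-I_1+\mu I_2,
\]
where $I_1=(v+w)^p-v^p$ and $I_2=|\nabla v+\nabla w|^q-|\nabla v|^q$.

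Where $w\le K$, we have $I_1\le p(2K)^{p-1}w$ and, by convexity, $I_2\ge-q\beta K^{q-1}w$. So $\PP[v+w]\ge0$ by the choice of $\Lambda$.

Where $w>K$, we have $|x|>1$, so that $|\nabla w|\ge\beta w/2$. Also $v\le w$, $|\nabla v|\le w$ and $w\ge1$. Thus $I_1\le2^pw^q$ and $I_2\ge((\beta/2-1)^q-1)w^q$. So $\PP[v+w]\ge0$ by the choice of $\beta$.

Finally, $w(0,\cdot)\ge\delta$ everywhere and $w(0,x)\ge\norm{u_0}$ for $|x|\ge R$. Therefore $u\le v+w$ at $t=0$, and also on $\partial\Omega$. We conclude by Proposition~\ref{prop:comp}.
\end{proof}

Near the boundary we use a stationary barrier of the type introduced in \cite{SW,S99}.

\begin{lemma}\label{lem:bdry}
If $\Omega\ne\RN$, there is $C>0$ such that $u(t,x)\le Ce^{\beta d(x)}$ in $[0,\Tmax)\times\Omega$.
\end{lemma}

\begin{proof}
Being uniformly smooth, $\Omega$ satisfies an exterior ball condition with a uniform radius $r_0>0$. Given $x\in\Omega$, choose $a$ with $B(a,r_0)\cap\Omega=\emptyset$ and $|x-a|\le d(x)+r_0$. Let $U(y)=Me^{\beta|y-a|}$, with $M\ge1+\norm{u_0}$. Since $\mu\beta^q\ge2$, we have in $\Omega$
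\[
\PP[U]\ge U^q-\bigl(\beta^2+(N-1)\beta/r_0\bigr)U .
\]
This is nonnegative if $M$ is large, independently of $a$. By comparison, $u(t,x)\le U(x)$.
\end{proof}

\subsection{Limits of translates}

\begin{lemma}\label{lem:lim}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $0<T<\Tmax$ and $d(x_n)\to\infty$, then a subsequence of $u(\cdot,x_n+\cdot)$ converges locally uniformly in $[0,T]\times\RN$ to some $v\in\mathcal S_T$.
\item If $0\le t_0<\Tmax$ and $u(t_0,\cdot)\ge s>0$ on arbitrarily large balls of $\Omega$, then $\Tmax\le t_0+T_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Proposition~\ref{prop:local}(i), the translates and their gradients are uniformly bounded, and the translates are equicontinuous up to $t=0$. Interior parabolic estimates give compactness in $C^{2,1}_{\rm loc}((0,T]\times\RN)$.

(ii) Otherwise, apply (i) with $T=t_0+T_s$ and with $x_n$ the centers of the balls. Then $v(t_0,\cdot)\ge s$. By comparison, $v$ lies above the solution of $\zeta'=\zeta^p$, $\zeta(t_0)=s$, which blows up at time $T$. This contradicts the boundedness of $v$.
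\end{proof}

\subsection{Proof of Theorem~\ref{thm:life}}

(i) The upper bound follows from Lemma~\ref{lem:lim}(ii) with $t_0=0$. For the lower bound, let $s>\ell^+$ and $0<T<T_s$. Let $v\in\mathcal S_T$ be the spatially constant solution with $v(0)=s$, and let $K,R$ be as in Lemma~\ref{lem:loc}. Then $L:=1+\rho(\Omega_{s,R})$ is finite.

For any $x\in\Omega$ there is a point $a\in B(x,L)\setminus\Omega_{s,R}$. If $a\in\Omega$, then $u_0\le s$ on $B(a,R)$, and Lemma~\ref{lem:loc} gives $u(t,x)\le K+e^{\beta L}$. If $a\notin\Omega$, then $d(x)\le L$, and Lemma~\ref{lem:bdry} gives $u(t,x)\le Ce^{\beta L}$. So $\norm{u(t)}$ is bounded on $[0,T]\cap[0,\Tmax)$, and $\Tmax>T$ by Proposition~\ref{prop:local}(ii). Now let $T\uparrow T_s$ and $s\downarrow\ell^+$. In the particular case of the statement, $\ell^-=\ell^+=\ell$.

\smallskip
(ii) Lemma~\ref{lem:lim}(i) shows that $\Tmax\le\Tmax(v_0)$ for every $v_0\in\mathcal H$. Suppose that
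\[
\Tmax<T<\inf_{v_0\in\mathcal R}\Tmax(v_0).
\]
By Proposition~\ref{prop:local}(ii), there are $t_n<\Tmax$ and $x_n\in\Omega$ with $u(t_n,x_n)\to\infty$. Lemma~\ref{lem:bdry} forces $d(x_n)\to\infty$. Along a subsequence, $u_0(x_n+\cdot)\to h\in\mathcal H$.

The closure of the set of translates of $h$ is a nonempty compact invariant subset of $\mathcal H$. By Zorn's lemma it contains a minimal one, hence an element $v_0\in\mathcal R$. Take $v\in\mathcal S_T$ with $v(0)=v_0$, and let $K,\delta,R$ be as in Lemma~\ref{lem:loc}. There is $y\in\RN$ such that $h(y+\cdot)\le v_0+\delta/2$ on $B(0,R)$. For large $n$, Lemma~\ref{lem:loc} therefore applies with $a=x_n+y$. It gives $u(t_n,x_n)\le K+e^{\beta|y|}$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:crit}}

If \eqref{crit} holds, then $\ell^+=0$, and $\Tmax=\infty$ by Theorem~\ref{thm:life}(i).

Conversely, assume that some $\Omega_{s,R}$ contains balls $B(x_n,2n)$, $n\ge1$. Fix $t_0\in(0,\Tmax)$, and let $y_n$ be a minimum point of $u(t_0,\cdot)$ on $\overline B(x_n,n)$. Since $d(y_n)\ge n$, a subsequence of $u(\cdot,y_n+\cdot)$ converges to some $v\in\mathcal S_{t_0}$. Since $y_n\in\Omega_{s,R}$, we have $v(0,\cdot)\ge s$ at some point of $\overline B(0,R)$. Moreover,
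\[
v_t-\Delta v+\bigl(\mu|\nabla v|^{q-2}\nabla v\bigr)\cdot\nabla v\ge0,
\]
with a bounded drift. The strong maximum principle gives $2s_1:=v(t_0,0)>0$. Hence $u(t_0,\cdot)\ge s_1$ on $B(x_n,n)$ for infinitely many $n$, and $\Tmax<\infty$ by Lemma~\ref{lem:lim}(ii). \qed

\section{Grow-up rates}\label{sec:rate}

In this section $\Omega=\RN$.

\subsection{The traveling wave}

\begin{lemma}\label{lem:wave}
There is a unique $c=c^*>0$ for which \eqref{TW} has a solution. If $q=p$, then $c^*=k$, with $\phi(z)=e^{-kz}$. Moreover, as $z\to-\infty$,
\begin{equation}\label{back}
H(\phi(z))=|z|+O(1),\qquad |\phi'(z)|^{q-1}/|z|\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Write $\phi'=-w(\phi)$. Then \eqref{TW} is equivalent to finding a positive solution on $(0,\infty)$ of
\begin{equation}\label{ode}
w'=c+\mu w^{q-1}-\frac{s^p}{w},\qquad \lim_{s\to0}\frac{w(s)}s=c,
\end{equation}
such that $0\le w'\le c$. (Such a solution satisfies $w\le cs$, so the corresponding $\phi$ is defined on all of $\R$.) Let $E(s):=ks^{p/q}$, and note that $w'-c$ has the sign of $w-E$.

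\medskip\noindent\emph{Step 1: existence.}
If $q=p$, take $c=k$ and $w=ks$. Assume $q>p$. With $w=sh(s)$, problem \eqref{ode} becomes
\[
h(s)=c+\frac1s\int_0^s\Bigl(\mu r^{q-1}h^{q-1}(r)-\frac{r^{p-1}}{h(r)}\Bigr)dr .
\]
For $c$ in a compact interval $[c_1,c_2]\subset(0,\infty)$ and small $s_1$, the right-hand side is a uniform contraction on $\{h\in C([0,s_1]);\ c_1/2\le h\le2c_2\}$. So \eqref{ode} has a maximal positive solution $w_c$ on an interval $(0,S_c)$, which depends continuously on $c$. The sets
\[
\mathcal A=\{c>0;\ w_c'<0\hbox{ somewhere}\},\qquad \mathcal B=\{c>0;\ w_c>E\hbox{ somewhere}\}
\]
are therefore open.

They are disjoint. Indeed, at a zero of $w'$ we have $w''=-ps^{p-1}/w<0$, so the inequality $w'<0$ persists up to $S_c$ once it holds. The inequality $w>E$ persists too. To see this, note that $w<E$ near $0$. A component $(s',s'')$ of $\{w>E\}$ with $s''<S_c$ would thus give $E'(s')\le c\le E'(s'')$, contrary to the strict concavity of $E$. Finally, the two inequalities cannot hold at the same point.

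Let $c>2\max(1,k)$. At a point $s\le1$ where $w=cs/2$, we would have $w'\ge c-2/c>c/2$. So $w>cs/2$ for $s\le1$, as long as $w$ exists. Then either $S_c\le1$ and $w$ is unbounded, or $w(1)>k=E(1)$. In both cases $c\in\mathcal B$.

Next fix $s_0\in(0,1)$ with $\mu s_0^{q-p}<1/2$, and let $c<s_0^{p-1}/2$. At a point $s\le s_0$ where $w=s$, we would have $w'<1$. So $w<s$ for $s\le s_0$, as long as $w$ exists. Then either $S_c\le s_0$ and $w\to0$ at $S_c$, or $(ww')(s_0)\le cs_0+\mu s_0^q-s_0^p<0$. In both cases $c\in\mathcal A$.

By connectedness, some $c>0$ lies outside $\mathcal A\cup\mathcal B$. For this $c$ we have $0\le w'\le c$, and hence $S_c=\infty$.

\medskip\noindent\emph{Step 2: asymptotics.}
By \eqref{ode}, the bounds $0\le w'\le c$ mean that $s^p-cw\le\mu w^q\le s^p$. Hence $1-cks^{p/q-p}\le(w/E)^q\le1$. As $s\to\infty$, it follows that $w\sim E$ and $1/w-1/E=O(s^{-p})$. Since $-z=\int_1^{\phi(z)}ds/w$ and $H'=1/E$, we get the first part of \eqref{back}. The second part follows, because $E^{q-1}(s)/H(s)\to\infty$, owing to $p(q-1)>q-p$.

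\medskip\noindent\emph{Step 3: uniqueness of the speed.}
Let $w_1,w_2$ be admissible solutions with $c_1<c_2$. Then $w_2>w_1$ near $0$. The right-hand side of the equation in \eqref{ode} increases with $w$, so $(w_2-w_1)'\ge c_2-c_1$ on $(0,\infty)$. This contradicts $w_2-w_1=o(s^{p/q})$ at infinity.
\end{proof}

From now on $c=c^*$. By \eqref{TW}, for each $\lambda<c$,
\begin{equation}\label{front}
\phi(z)+z|\phi'(z)|=o(e^{-\lambda z}),\qquad z\to+\infty .
\end{equation}
We also note that, if $u_0$ vanishes at infinity, then for all large $m_0$,
\begin{equation}\label{inner}
u_0(x)\le\phi(|x|-m_0)\qquad\hbox{for } |x|\le m_0 .
\end{equation}
Indeed, the right-hand side is at least $\phi(-m_0/2)\ge\norm{u_0}$ for $|x|\le m_0/2$, and at least $1\ge u_0(x)$ for $m_0/2\le|x|\le m_0$.

\subsection{Radial barriers}

Given $\lambda\in(0,c)$, fix $0\le\psi\in C^2(\R)$ with $\psi=0$ on $(-\infty,-1]$ and $\psi(z)=e^{-\lambda z}$ for $z\ge0$. Put
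\[
\nu:=\frac{\lambda(c-\lambda)}5,\qquad F(m):=m+\frac{N-1}{c}\log m .
\]

\begin{lemma}\label{lem:radial}
There exist $B,C,\delta_0>0$ and, for each $\eps\in(0,1]$, a number $m_\eps\ge2$ with the following property. Let $0\le\delta\le\delta_0$ and $m_0\ge m_\eps$, and define
\[
\eta(t)=\delta e^{-\nu t}+\Bigl(m_0+\frac{ct}2\Bigr)^{-3/2},\qquad
m_\pm'=c-\frac{N-1}{m_\pm}\pm B\eta,\quad m_\pm(0)=m_0 .
\]
Then the functions
\[
U^+=\bigl(\phi+\eta(t)\psi\bigr)\bigl(|x|-m_+(t)\bigr),\qquad
U^-=\bigl(\phi-\eta(t)\psi\bigr)\bigl(\sqrt{\eps^2+|x|^2}-m_-(t)\bigr)
\]
satisfy, for $t\ge0$, $\PP[U^+]\ge0$ in $\RN\setminus\{0\}$ and $\PP[U^-]\le0$ in $\RN$. Moreover,
\begin{equation}\label{Fm}
|F(m_\pm(t))-F(m_0)-ct|\le C\bigl(\delta+m_0^{-1/2}\bigr),\qquad t\ge0 .
\end{equation}
In particular, $m_\pm(t)=\xi(t)+O(1)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
We treat both signs together. We write $m=m_\pm$, and read $\eps$ as $0$ in the formulas for $U^+$. Whatever the value of $B$, if $\delta_0$ is small and $m_0$ is large, then for all $t\ge0$,
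\begin{equation}\label{apriori}
|m'-c|\le\frac\nu\lambda<\frac c2,\qquad m\ge m_0+\frac{ct}2,\qquad m^{-3/2}\le\eta\le1,\qquad|\eta'|\le\nu\eta .
\end{equation}
The constants $z_1$ and $C_1$ below rely only on \eqref{apriori}, so they do not depend on $B,\eps,\delta,m_0$. Let
\[
\varrho=\sqrt{\eps^2+|x|^2},\qquad z=\varrho-m,\qquad g=|\nabla\varrho|\le1 .
\]
Then $1-g^2=\eps^2\varrho^{-2}$ and $\Delta\varrho=(N-1)\varrho^{-1}+\eps^2\varrho^{-3}$.

\medskip\noindent\emph{Step 1: the perturbation.}
Let $D=\pm\bigl(\PP[U^\pm]-\PP[\phi(z)]\bigr)$. Then $D=D_1+D_2$, where
\begin{align*}
D_1&=\eta'\psi-\eta\psi'(m'+\Delta\varrho)-\eta\psi''g^2,\\
|D_2|&\le p(\phi+\psi)^{p-1}\eta\psi+\mu q\bigl(|\phi'|+|\psi'|\bigr)^{q-1}\eta|\psi'| .
\end{align*}
For $z\ge0$, \eqref{apriori} gives $D_1\ge(-\nu+\lambda m'-\lambda^2)\eta\psi\ge3\nu\eta\psi$. There is $z_1>0$ such that $|D_2|\le\nu\eta\psi$ for $z\ge z_1$. For $-1\le z\le z_1$ we have $\varrho\ge1$, hence $|D|\le C_1\eta$. For $z\le-1$, $D=0$. We choose $B$ so that $(B-1)\min_{[-1,z_1]}|\phi'|\ge C_1+\nu\norm{\psi}$. Then, everywhere,
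\begin{equation}\label{step1}
D+B\eta|\phi'|\ge\eta|\phi'|+\nu\eta\psi .
\end{equation}

\medskip\noindent\emph{Step 2: the curvature error.}
Eliminating $\phi^p$ by means of \eqref{TW}, we obtain
\begin{equation}\label{Pphi}
\PP[\phi(z)]=|\phi'|(m'-c+\Delta\varrho)+\phi''(1-g^2)-\mu|\phi'|^q(1-g^q).
\end{equation}
This equals $|\phi'|(\pm B\eta+\mathcal E)$, where
\[
\mathcal E=-\frac{(N-1)z}{m\varrho}+\frac{\eps^2}{\varrho^3}+\frac{\phi''}{|\phi'|}\frac{\eps^2}{\varrho^2}-\mu|\phi'|^{q-1}(1-g^q).
\]
By \eqref{step1},
\[
\pm\PP[U^\pm]\ge\eta|\phi'|+\nu\eta\psi\pm|\phi'|\mathcal E .
\]
For $U^+$ we have $\eps=0$ and $g=1$. By \eqref{front},
\[
|\phi'|\mathcal E\ge-(N-1)m^{-2}z_+|\phi'|\ge-Cm^{-2}\psi .
\]
Since $\eta\ge m^{-3/2}$, we get $\PP[U^+]\ge0$ if $m_0$ is large.

For $U^-$ we use $1-g^q\ge1-g\ge(1-g^2)/2$, the bound $\phi''\le c|\phi'|$, and the fact that $\varrho\le m$ when $z\le0$. They give
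\[
\mathcal E\le\varrho^{-2}\Bigl((N-1)z_-+1+c-\frac{\mu\eps^2}2|\phi'|^{q-1}\Bigr).
\]
By \eqref{back}, there is $z_\eps>0$ such that $\mathcal E\le0$ for $z\le-z_\eps$. If $z\ge-z_\eps$ and $m_0\ge2z_\eps$, then $\varrho\ge m/2$, so $\mathcal E\le C_\eps m^{-2}$. For $m_0$ large we thus have $\mathcal E\le\eta$ everywhere, and $\PP[U^-]\le0$.

\medskip\noindent\emph{Step 3: the position of the front.}
We have
\[
\frac d{dt}F(m)-c=-\frac{(N-1)^2}{cm^2}\pm B\eta\Bigl(1+\frac{N-1}{cm}\Bigr).
\]
Integrating and using \eqref{apriori}, we obtain \eqref{Fm}. It follows that $m(t)/t\to c$, and then that $m=\xi+O(1)$.
\end{proof}

Near $x=0$ we have $U^+=\phi(|x|-m_+(t))$. The singularity of $U^+$ at the origin is therefore of the type allowed in Proposition~\ref{prop:comp}.

\subsection{Proof of Theorem~\ref{thm:rate}}

\noindent\emph{Step 1: lower bound.}
Take $U^-$ with $\lambda=c/2$, $\eps=1$, $\delta=0$ and any admissible $m_0$. The function $U^-(0,\cdot)$ is bounded, and it is negative outside a ball by \eqref{front}. By \eqref{grad}, $|\nabla\log(1+u)|$ is bounded for $t\ge1$. As $u$ is unbounded, we can therefore find $t_0\ge1$ and $a\in\RN$ such that $u(t_0,a+\cdot)\ge U^-(0,\cdot)$. By comparison, $u(t_0+t,a+x)\ge U^-(t,x)$ for $t\ge0$. This gives \eqref{lower}, and the rest of (i) follows from \eqref{back}.

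\medskip\noindent\emph{Step 2: upper bound.}
We may assume $\lambda<c$. Take $U^+$ with this $\lambda$, with $\delta=0$ and with $m_0$ large. For $|x|\ge m_0$ we have
\[
U^+(0,x)\ge m_0^{-3/2}e^{\lambda m_0}e^{-\lambda|x|}\ge u_0(x).
\]
Together with \eqref{inner}, this gives $u_0\le U^+(0,\cdot)$. Hence $u\le U^+$, and \eqref{upper} follows. By \eqref{back} and Step~1,
\begin{equation}\label{Hxi}
r(t):=H(\norm{u(t)})=\xi(t)+O(1).
\end{equation}
For $q>p$, this is \eqref{rate1}.

\medskip\noindent\emph{Step 3: convergence when $q=p$.}
Now $c=k$, $\phi(z)=e^{-kz}$ and $\norm{u(t)}=e^{kr(t)}$. By \eqref{Hxi}, the function $G(t):=F(r(t))-kt$ is bounded for large $t$. We show that it has a limit.

Fix $\eps\in(0,1]$, and put $\lambda=k/p$ and $\theta=1-1/p$. For large $t_0$, set
\[
b=b(t_0),\qquad \delta=e^kb/\theta,\qquad m_0=r(t_0)-\eps,\qquad z=\sqrt{\eps^2+|x|^2}-m_0 .
\]
As $t_0\to\infty$ we have $\delta\to0$ and $m_0\to\infty$, so Lemma~\ref{lem:radial} provides a subsolution $U^-$ with these parameters. By Step~2, $u(t_0,\cdot)$ vanishes at infinity, so it has a maximum point $a$.

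Estimate \eqref{grad} reads $|\nabla\log(u^\theta+b)|\le\theta k$ at time $t_0$. Hence
\[
u^\theta(t_0,a+x)+b\ge\bigl(\norm{u(t_0)}e^{-k|x|}\bigr)^\theta\ge y^\theta,\qquad y:=e^{k\eps}\phi(z).
\]
By the convexity of $s\mapsto s_+^{1/\theta}$,
\[
u(t_0,a+x)\ge y-\frac b\theta\,y^{1/p}\ge e^{k\eps}\phi(z)-\delta\phi^{1/p}(z).
\]
For $z\ge0$ we have $\phi^{1/p}=\psi$, so the right-hand side is at least $\phi-\delta\psi$. For $z\le0$ we have $\phi^{1/p}\le\phi$, so it is at least $\phi$ as soon as $\delta\le e^{k\eps}-1$. Thus $u(t_0,a+\cdot)\ge U^-(0,\cdot)$ for large $t_0$.

By comparison, $u(t_0+t,a)\ge U^-(t,0)=\phi(\eps-m_-(t))$. Hence $r(t_0+t)\ge m_-(t)-\eps$. Since $F'\to1$ at infinity, \eqref{Fm} yields
\[
\liminf_{t\to\infty}G(t)\ge F(m_0)-kt_0-\eps-C\bigl(\delta+m_0^{-1/2}\bigr)=G(t_0)-2\eps+o(1),\qquad t_0\to\infty .
\]
So $\liminf G\ge\limsup G-2\eps$ for every $\eps$, and $G$ converges. As $r(t)/t\to k$, the quantity $kr(t)-k^2t+(N-1)\log t$ has a finite limit. This is \eqref{rate2}. \qed

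\subsection{Proof of Theorem~\ref{thm:tails}}

The solution is global by Theorem~\ref{thm:crit}. In case (ii) we write
\[
\gamma:=\alpha(p-1)\in(0,1],\qquad X(t):=(t/T_A)^{1/\gamma},
\]
so that $T_{u_0(x)}\sim T_A|x|^\gamma$ as $|x|\to\infty$.

\medskip\noindent\emph{Step 1: upper bound in case \textup{(i)}, and in case \textup{(ii)} with $\gamma=1$.}
Let $\sigma_0=0$ in the first case and $\sigma_0=1/T_A$ in the second. Fix $c_1>\sigma>\max(c,\sigma_0)$ and $\kappa\in(1,c_1/\sigma)$. Let $\chi\ge0$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. For $m_0\ge L\ge2$, set
\[
f(z)=\chi(z)\Bigl(\frac{(p-1)(z+L)}\sigma\Bigr)^{-1/(p-1)},\qquad U=(\phi+f)(z),\qquad z=|x|-c_1t-m_0,
\]
with $f=0$ for $z\le-1$. For $z\ge0$ we have $f'=-f^p/\sigma$ and $f''\le\frac{p}{(p-1)L}|f'|$. So, by \eqref{TW}, for $z\ge0$ and $L$ large,
\[
\PP[U]\ge(c_1-c)|\phi'|+\kappa f^p-(\phi+f)^p\ge(c_1-c)|\phi'|-C_\kappa\phi^p .
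\]
This is nonnegative for $z\ge z_2$, with $z_2>0$ independent of $L$ and $m_0$. For $z\le z_2$ and $x\ne0$, formula \eqref{Pphi} gives $\PP[\phi(z)]\ge(c_1-c)|\phi'|$. Moreover $f=0$ for $z\le-1$, while on $[-1,z_2]$ we have $|x|\ge1$ and $f\to0$ in $C^2$ as $L\to\infty$. Hence $\PP[U]\ge0$ for $x\ne0$, if $L$ is large.

For $m_0$ large and $|x|\ge m_0$,
\[
u_0(x)\le\bigl((p-1)|x|/\sigma\bigr)^{-1/(p-1)}\le f(|x|-m_0).
\]
With \eqref{inner} and comparison, this gives $u\le U$. By \eqref{back}, $H(\norm{u(t)})\le c_1t+O(1)$, and $c_1>\max(c,\sigma_0)$ is arbitrary.

\medskip\noindent\emph{Step 2: upper bound in case \textup{(ii)} with $\gamma<1$.}
Fix $\eps>0$. For large $T$, let $v\in\mathcal S_T$ be the spatially constant solution with $v(T)=1$, so that $T_{v(0)}=T+T_1$. Then $u_0(x)\le v(0)$ for $|x|\ge(1+\eps)X(T)$. In Lemma~\ref{lem:loc} we may take $K=1$, and then $R=O(T)=o(X(T))$. Hence $u(T,a)\le2$ whenever $|a|\ge(1+2\eps)X(T)$. By \eqref{grad}, $|\nabla H(u)|\le1+b(T)$ at time $T$ on the set $\{u\ge1\}$. Therefore
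\[
H(\norm{u(T)})\le H(2)+(1+b(T))(1+2\eps)X(T).
\]

\medskip\noindent\emph{Step 3: an explicit subsolution.}
For $\sigma>0$, the function $J_\sigma(s):=\sigma T_s-H(s)$ is a decreasing bijection from $(0,\infty)$ onto $\R$. Its inverse $\Theta$ satisfies $\Theta'=-w(\Theta)$, where $1/w(s)=\sigma s^{-p}+k^{-1}s^{-p/q}$. As $w$ is increasing, $\Theta$ is convex. Since $w\le ks^{p/q}$, we also have
\[
\frac{\sigma w+\mu w^q}{s^p}=\frac{\sigma w}{s^p}+\Bigl(\frac w{ks^{p/q}}\Bigr)^q\le\frac{\sigma w}{s^p}+\frac w{ks^{p/q}}=1 .
\]
Finally, $\Delta\sqrt{L^2+|x|^2}\le N/L$. It follows that, for all $L>0$ and $z_0\in\R$,
\begin{equation}\label{sub}
V(t,x):=\Theta\Bigl(\sqrt{L^2+|x|^2}-(\sigma-N/L)t+z_0\Bigr)\quad\hbox{satisfies}\quad\PP[V]\le0 .
\end{equation}

\medskip\noindent\emph{Step 4: lower bound in case \textup{(ii)}.}
We first check that the tail persists up to time $1$. Let $0<A'<A$, and choose $R\ge1$ with $u_0\ge A'|x|^{-\alpha}$ for $|x|\ge R$. For $L$ large, the function $v=A'(|x|+Nt+L)^{-\alpha}$ satisfies
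\[
\PP[v]\le|\nabla v|\bigl(-1+\mu|\nabla v|^{q-1}\bigr)\le0\quad\hbox{for }|x|\ge R,
\]
and $v\le u$ on $[0,1]\times\{|x|=R\}$. Comparing in $\{|x|>R\}$ and letting $A'\uparrow A$, we get $\liminf_{|x|\to\infty}|x|^\alpha u(1,x)\ge A$.

Fix $\tau>T_A$. Since $u(1,\cdot)>0$ and $H(s)=o(T_s)$ as $s\to0$, there is $C_\tau$ such that, for all $\sigma\ge1/\tau$ and all $x\in\RN$,
\[
\sigma^{-1}J_\sigma(u(1,x))\le T_{u(1,x)}+\tau\bigl(H(u(1,x))\bigr)_-\le C_\tau+\tau|x|^\gamma .
\]
Given a large $T$, define $Y\ge1$ by $C_\tau+\tau Y^\gamma=T$, and take $\sigma=Y^{1-\gamma}/(\gamma\tau)\ge1/\tau$. By concavity, $\tau|x|^\gamma\le\tau Y^\gamma+(|x|-Y)/\sigma$. Hence
\[
J_\sigma(u(1,x))\le|x|+\sigma T-Y .
\]
Thus $u(1,\cdot)\ge V(0,\cdot)$, where $V$ is given by \eqref{sub} with $z_0=\sigma T-Y$ and $L=\sqrt T$. By comparison, $u(1+T,0)\ge V(T,0)$, and so
\[
H(u(1+T,0))\ge-J_\sigma(u(1+T,0))\ge Y-(N+1)\sqrt T .
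\]
Since $Y\sim(T/\tau)^{1/\gamma}$ and $\tau>T_A$ is arbitrary, $u$ is unbounded and $\liminf H(\norm{u(t)})/X(t)\ge1$.

Steps 1, 2 and 4, together with Theorem~\ref{thm:rate}(i), prove both assertions. \qed

\appendix

\section{Auxiliary results: Local theory and comparison}\label{sec:aux}

\subsection{Local theory}

We use the following known facts. See \cite[Remark~51.11 and Theorem~35.1]{QS} and \cite[Propositions~A.1 and~A.2]{ST}.

\begin{proposition}\label{prop:local}
Under \eqref{hyp}, problem \eqref{P0} has a unique maximal classical solution $u\ge0$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For $T<\Tmax$, we have $u\in C([0,T];BC(\overline\Omega))$, and $\nabla u$ is bounded on $[0,T]\times\Omega$. Also $\nabla u\in C^{2,1}((0,\Tmax)\times\Omega)$. If $u_0\not\equiv0$, then $u>0$ in $(0,\Tmax)\times\Omega$.
\item If $\Tmax<\infty$, then $\norm{u(t)}\to\infty$ as $t\uparrow\Tmax$.
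\item If $u_{0,n}\to u_0$ in $X_+$ and $T<\Tmax$, then the corresponding solutions $u_n$ exist on $[0,T]$ for large $n$, and $u_n(t)\to u(t)$ in $BC^1$ for $t\le T$.
\end{enumerate}
\end{proposition}

\subsection{Comparison principles}

The next two statements are standard. We give proofs because our barriers may be unbounded or have a conical point. Let $G\subset\RN$ be open and $Q=(t_0,t_1]\times G$.

\begin{lemma}\label{lem:MP}
Let $y\in C(\overline Q)$ be bounded above, with $y\le0$ on $\overline Q\setminus Q$. Assume that, on $Q\cap\{y>0\}$, the function $y$ is $C^{2,1}$ and satisfies $y_t-\Delta y\le C(y+|\nabla y|)$ wherever $|\nabla y|\le1$. Then $y\le0$.
\end{lemma}

\begin{proof}
Otherwise there is $y_0>0$ such that, for all small $\eps>0$, the function
\[
\Psi=e^{-(C+1)(t-t_0)}y-\eps\langle x\rangle
\]
attains a maximum, at least $y_0$, at a point of $Q$. At that point $y\ge y_0$, $y_t\ge(C+1)y$, $|\nabla y|\le C'\eps$ and $\Delta y\le C'\eps$, with $C'$ independent of $\eps$. The differential inequality gives $y_0\le(C+1)C'\eps$, which is false for small $\eps$.
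\end{proof}

\begin{proposition}\label{prop:comp}
Let $v,w\in C(\overline Q)\cap C^{2,1}(Q)$. Assume that $v$ is bounded above, that $w\ge0$, and that one of $\nabla v,\nabla w$ is bounded. If $\PP[v]\le\PP[w]$ in $Q$ and $v\le w$ on $\overline Q\setminus Q$, then $v\le w$ in $Q$.

The same holds if $w$ is $C^{2,1}$ and satisfies the differential inequality only for $x\ne0$, provided $w(t,x)=w(t,0)-\omega(t)|x|+o(|x|)$ as $x\to0$, with $\omega(t)>0$.
\end{proposition}

\begin{proof}
Let $y=v-w$. Where $y>0$ and $|\nabla y|\le1$, the quantities $v,w,\nabla v,\nabla w$ are uniformly bounded. So $y_t-\Delta y\le C(y+|\nabla y|)$ there, and Lemma~\ref{lem:MP} applies. In the second situation, the one-sided derivatives of $\Psi(t,\cdot)$ at $x=0$ in two opposite directions have a positive sum. Hence the maximum of $\Psi$ is not attained at $x=0$, and the proof of Lemma~\ref{lem:MP} is unchanged.
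\end{proof}

\end{document}
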